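\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zb}{\bar z}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\title{\bf A linear system for mean curvature\\ one half surfaces in $\HH^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez and Mira that recovers the surfaces with $H=1/2$ in $\HH^2\times\R$ from their hyperbolic Gauss map $G$. We show that the projections of these surfaces to $\HH^2\subset\LL^3$ are the solutions of an explicit linear first order system, and that this system is compatible exactly when $G$ is harmonic. Existence, uniqueness and the representation formula follow, with singular points of $G$ allowed. The Gauss--Codazzi equations are not used.
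\end{abstract}

\section{Introduction}

A classical formula of Kenmotsu \cite{Ken} recovers a surface of non-zero constant mean curvature (CMC) in $\R^3$ from its harmonic Gauss map by one integration. Akutagawa and Nishikawa \cite{AkNi} obtained the analogous formula for spacelike surfaces in Minkowski space $\LL^3$, whose Gauss map takes values in the hyperbolic plane $\HH^2$.

After Abresch and Rosenberg \cite{AbRo} found a holomorphic quadratic differential on CMC surfaces in $\HH^2\times\R$, Fern\'andez and Mira \cite{FM1} showed that for $H=1/2$ it comes from a harmonic map into $\HH^2$, the \emph{hyperbolic Gauss map}. Their main theorem \cite[Theorem 11]{FM1} is the converse: \emph{on an open simply connected Riemann surface, a harmonic map that admits Weierstrass data is the hyperbolic Gauss map of a two-parameter family of surfaces with $H=1/2$, given by a representation formula.} This result is a basic tool in the solution of the Bernstein problem in Heisenberg space \cite{FM2}, and in the recent solution by Kalaj and Zhong \cite{KaZh} of a Plateau problem at infinity posed in \cite{FM1}.

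We know of three proofs. The original one derives a Gauss equation from \cite{AkNi}, solves a nonlinear system for the height function, and then integrates the structure equations of a moving frame in $\LL^4$. After that, one must still check that the result lies in $\HH^2\times\R$ and has the given Gauss map. Daniel, Fern\'andez and Mira \cite{DFM} treat a whole family of homogeneous spaces, for nowhere antiholomorphic Gauss maps. By computations in coordinates they arrive at a first order system of Riccati type for the projection of the surface to the Poincar\'e disk. Basilio, Bayard, Lawn and Roth \cite{BBLR} obtain the two-parameter family from their spinorial characterization of immersions into products, using horizontal lifts of the Gauss map.

Our purpose is to give a proof that needs only a few inner products in $\LL^3$. Let $\psi=(N,h)$ be a map into $\HH^2\times\R\subset\LL^3\times\R$. We shall see that \emph{$\psi$ is a conformal immersion with $H=1/2$ and hyperbolic Gauss map $G$ if and only if}
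\begin{equation}\label{sys}
N_z=\ip{N}{\phi}\,G-\ip{N}{G}\,\phi,\qquad h_z=\ip{N}{\phi},
\end{equation}
\emph{where $\phi$ is one of the two fields $G_z\pm i\,G\times G_z$ and has no zeros.} The first equation is linear in $N$ and preserves $\ip NN$. So its solutions are global and stay in $\HH^2$, and the two parameters of the family are just the point $N(z_0)\in\HH^2$.

The closest earlier work is \cite{DFM}. In the case of $\HH^2\times\R$, the system found there is \eqref{sys} read in the Poincar\'e disk, so the idea of integrating a first order equation for the projection is not ours. What we add is the linear form of the equation and its derivation, which consists in splitting $\psi_z$ along the null normal $(G,1)$. This splitting gives conformality, the Gauss map and the mean curvature at once, in both directions. Other known ideas are also present. The field $\phi$ is the integrand in the formula of \cite{AkNi}. The equation for $N$ is a Lorentzian relative of the first order description of Lawson's conjugate cousins \cite{Kar,GKS} and, up to gauge, its connection belongs to the usual loop of flat connections of a harmonic map \cite{Poh,Uhl}. A linear description of the height function alone was given in \cite{FM2}. None of these results is used below.

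In Section 2 we fix notation and express the Weierstrass data in terms of $\phi$. In Section 3 we derive \eqref{sys}, compute its compatibility condition, and prove the theorem together with the harmonicity of $G$. The only outside facts needed are the elementary theory of ordinary and total differential equations and the real analyticity of harmonic maps. Section 4 contains two consequences.

\section{Setup}

Throughout, $\Sigma$ is an open simply connected Riemann surface, so $\Sigma=\C$ or $\D$ with coordinate $z$. All maps are smooth. We give $\LL^3$ the metric $-dx_0^2+dx_1^2+dx_2^2$, and put
$$\HH^2=\{x\in\LL^3:\ip xx=-1,\ x_0>0\},\qquad \LL^4=\LL^3\times\R,$$
identifying $\LL^3$ with $\LL^3\times\{0\}$. The cross product and the skew-adjoint endomorphism $a\wedge b$ of $\LL^3$ are defined by
$$\ip{a\times b}{x}=\det(a,b,x),\qquad (a\wedge b)\,x=\ip ax\,b-\ip bx\,a.$$
All products are extended complex bilinearly.

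\subsection*{Surfaces in $\HH^2\times\R$}

Let $\psi=(N,h):\Sigma\to\HH^2\times\R\subset\LL^4$ be a conformal immersion with metric $\lambda|dz|^2$ and unit normal $\eta$. Its mean curvature $H$ and its Abresch--Rosenberg differential $Q_\psi\,dz^2$ are given by
$$H\lambda/2=-\ip{\psi_{\zb}}{\eta_z},\qquad Q_\psi=-2H\ip{\psi_z}{\eta_z}+h_z^2 .$$
The last coordinate $u$ of $\eta$ is the \emph{angle function}. We say that $\psi$ has \emph{regular vertical projection} if $N$ is a local diffeomorphism, that is, if $u$ has no zeros. In that case we always choose $\eta$ so that $u>0$. The vector $(\eta+N)/u$ is then null, its last coordinate is $1$, and its product with $N$ is $-1/u<0$. Hence
\begin{equation}\label{gauss}
(\eta+N)/u=(G,1)
\end{equation}
for a map $G:\Sigma\to\HH^2$, the \emph{hyperbolic Gauss map} of \cite{FM1}. By a \emph{mean curvature one half surface} we mean a conformal immersion with regular vertical projection and $H=1/2$.

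\subsection*{Maps into the hyperbolic plane}

Let $G:\Sigma\to\HH^2$ be any map, and put $Q=-\ip{G_z}{G_z}$. At each point $G^\perp\subset\LL^3$ is a Euclidean plane, on which $G\times{}$ acts as a rotation by a right angle. The null vectors of $G^\perp\otimes\C$ form two conjugate lines, the eigenlines of this rotation. The decomposition of $G_z$ along them is
\begin{equation}\label{phi}
G_z=\tfrac12(\phi_++\phi_-),\qquad \phi_\pm=G_z\pm i\,G\times G_z .
\end{equation}
We write $\tau_\pm=\ip{\phi_\pm}{\bar\phi_\pm}\geq0$.

Let $\phi$ be any nowhere vanishing null field orthogonal to $G$, and let $\tau=\ip{\phi}{\bar\phi}>0$. Every $x\in\C^3$ can be expanded as
\begin{equation}\label{exp}
x=\frac{\ip{x}{\bar\phi}\,\phi+\ip{x}{\phi}\,\bar\phi}{\tau}-\ip xG\,G .
\end{equation}
We record two cases. First take $x=G_z$. As $\Sigma$ is connected, $\phi$ lies in the same eigenline at all points, and so
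\begin{equation}\label{crit}
\phi\equiv\phi_+\ \text{ or }\ \phi\equiv\phi_-
\quad\Longleftrightarrow\quad \ip{G_z}{\bar\phi}\equiv\tau/2 .
\end{equation}
When this holds, $\ip{G_z}{G_z}=-Q$ determines the other coefficient:
\begin{equation}\label{Gz}
G_z=\frac12\,\phi-\frac Q\tau\,\bar\phi .
\end{equation}
Next take $x=N\in\HH^2$, and put $\vt=\ip N\phi$ and $w=-\ip NG>0$. Using $\ip NN=-1$ we get
\begin{equation}\label{N}
N=\frac2\tau\re(\bar\vt\,\phi)+wG,\qquad w=\sqrt{1+2|\vt|^2/\tau}.
\end{equation}
Conversely, \eqref{N} defines a point of $\HH^2$ for every $\vt\in\C$. Thus, at each point of $\Sigma$, \emph{the map $N\mapsto\ip N\phi$ is a bijection from $\HH^2$ onto $\C$.}

The map $G$ is \emph{harmonic} if $G_{z\zb}$ is collinear with $G$. This is an analytic elliptic system, so harmonic maps are real analytic \cite{Mor}. Following \cite{FM1}, we call $\{-Q,2\tau\}$ \emph{Weierstrass data} for a harmonic map $G$ if $\tau$ is a smooth positive function such that
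\begin{equation}\label{wd}
\ip{dG}{dG}=-Q\,dz^2+\Big(\frac\tau2+\frac{2|Q|^2}{\tau}\Big)|dz|^2-\bar Q\,d\zb^2 .
\end{equation}
A point is \emph{regular} for $G$ if $dG$ has rank two there, and \emph{singular} otherwise.

\begin{lem}\label{lem:data}
Let $G$ be harmonic and let $\tau$ be a smooth positive function. Then $\{-Q,2\tau\}$ are Weierstrass data for $G$ if and only if $\tau\equiv\tau_+$ or $\tau\equiv\tau_-$. Moreover, $\tau_+\tau_-=4|Q|^2$, and $G$ is singular exactly where $\tau_+=\tau_-$.
\end{lem}

\begin{proof}
At a given point write $\phi_+=ae$ and $\phi_-=b\bar e$, with $e$ null and $\ip e{\bar e}=1$. Then $2G_z=ae+b\bar e$ and $2G_{\zb}=\bar be+\bar a\bar e$. These vectors are dependent exactly when $|a|=|b|$, that is, when $\tau_+=\tau_-$. They also give $4\ip{G_z}{G_{\zb}}=\tau_++\tau_-$ and $4|Q|^2=\tau_+\tau_-$. So \eqref{wd} is equivalent to
$$(\tau-\tau_+)(\tau-\tau_-)=0 .$$
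It remains to see that one factor then vanishes identically. Let $Z_\pm$ be the closed set where $\tau-\tau_\pm$ vanishes to infinite order. A product of non-zero Taylor series is non-zero, so $Z_+\cup Z_-=\Sigma$. If the two sets are disjoint, one of them is $\Sigma$ by connectedness. If they meet, the analytic function $\tau_+-\tau_-$ vanishes to infinite order at a point, and then $\tau_+\equiv\tau_-\equiv\tau$.
\end{proof}

\section{Surfaces of mean curvature one half}

We first show that mean curvature one half surfaces are described by \eqref{sys}, and then we integrate this system.

\subsection*{The first order system}

\begin{pro}\label{pro:sys}
Let $G:\Sigma\to\HH^2$ and $\psi=(N,h):\Sigma\to\HH^2\times\R$ be any two maps. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\psi$ is a mean curvature one half surface with hyperbolic Gauss map $G$.
\item[\rm(b)] $\psi$ solves \eqref{sys} for a field $\phi\in\{\phi_+,\phi_-\}$ without zeros.
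\end{enumerate}
In that case $u=-1/\ip NG$ and $\lambda u^2/2=\ip{\phi}{\bar\phi}$.
\end{pro}

\begin{proof}
Put $\xi=(G,1)$ and $w=-\ip NG>0$, and \emph{define} $\phi:\Sigma\to\C^3$ by
\begin{equation}\label{split}
\psi_z=w\,\phi+h_z\,\xi,\qquad\text{that is,}\qquad N_z=w\,\phi+h_z\,G .
\end{equation}
Taking the product with $N$ gives $h_z=\ip N\phi$. So \eqref{sys} holds for this field $\phi$, and clearly for no other. We have to see what (a) says about $\phi$.

The vector $\eta=\xi/w-N$ is a unit vector tangent to $\HH^2\times\R$, with last coordinate $1/w>0$. By \eqref{gauss}, an immersion $\psi$ has regular vertical projection and hyperbolic Gauss map $G$ exactly when $\eta$ is normal to it. Now $\xi$ is null, so \eqref{split} gives $\ip{\psi_z}{\eta}=\ip\phi G$ and, if this vanishes,
$$\ip{\psi_z}{\psi_z}=w^2\ip\phi\phi,\qquad \ip{\psi_z}{\psi_{\zb}}=w^2\ip\phi{\bar\phi}.$$
Hence $\psi$ is a conformal immersion with hyperbolic Gauss map $G$ if and only if $\phi$ is a nowhere vanishing null field orthogonal to $G$. Assume this, and put $\tau=\ip\phi{\bar\phi}$. Then $u=1/w$ and $\lambda=2w^2\tau$.

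Finally, $\eta_z=G_z/w+(1/w)_z\,\xi-N_z$, and therefore
$$Hw^2\tau=-\ip{\psi_{\zb}}{\eta_z}=-\ip{G_z}{\bar\phi}+w^2\tau-|h_z|^2 .$$
Since $2|h_z|^2=(w^2-1)\tau$ by \eqref{N}, this reads
$$(2H-1)\,w^2\tau=\tau-2\ip{G_z}{\bar\phi}.$$
By \eqref{crit}, $H\equiv1/2$ if and only if $\phi\equiv\phi_+$ or $\phi\equiv\phi_-$.
\end{proof}

The first equation of \eqref{sys} is $N_z=AN$, with $A=\phi\wedge G$. As $N$ is real, it is equivalent to $dN=(A\,dz+\bar A\,d\zb)N$. Its compatibility condition is the vanishing of
$$K:=A_{\zb}-\bar A_z+[A,\bar A].$$

\begin{lem}\label{lem:flat}
For any map $G:\Sigma\to\HH^2$ and $\phi=\phi_\pm$ we have
$$K=T\wedge G,\qquad\text{where}\qquad T:=\phi_{\zb}-\bar\phi_z=\pm2i\,G\times G_{z\zb}.$$
In particular, if $G$ is harmonic then $\phi_{\zb}$ is real and $K=0$.
\end{lem}

\begin{proof}
In $\phi_{\zb}=G_{z\zb}\pm i\,G_{\zb}\times G_z\pm i\,G\times G_{z\zb}$ the first two terms are real. This gives the value of $T$. By \eqref{phi}, $G_{\zb}-\bar\phi/2$ lies in the same eigenline as $\phi$, so $\phi\wedge G_{\zb}=\frac12\,\phi\wedge\bar\phi$ and
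$$A_{\zb}-\bar A_z=T\wedge G+\phi\wedge\bar\phi .$$
From $AG=\phi$ and $A\bar\phi=\tau_\pm G$ we get $A\bar Ax=\ip{\bar\phi}{x}\phi-\tau_\pm\ip Gx G$. Subtracting the conjugate operator gives $[A,\bar A]=-\phi\wedge\bar\phi$.
\end{proof}

These two facts already contain the direct results of \cite[Theorems 8 and 9]{FM1}.

\begin{cor}\label{cor:harm}
The hyperbolic Gauss map $G$ of a mean curvature one half surface $\psi$ is harmonic, with Weierstrass data $\{-Q_\psi,\lambda u^2\}$.
\end{cor}

\begin{proof}
By Proposition \ref{pro:sys} we have $N_z=AN$, so $0=KN=\ip TN G+wT$. As $T$ is orthogonal to $G$, it vanishes, and $G$ is harmonic. By Lemma \ref{lem:data}, $\{-Q,\lambda u^2\}$ are Weierstrass data. Finally, \eqref{split} and \eqref{Gz} give $\ip{\psi_z}{\eta_z}=\ip{\phi}{G_z}+h_z^2=-Q+h_z^2$, so $Q_\psi=Q$.
\end{proof}

\subsection*{Recovering the surface from its Gauss map}

We can now prove \cite[Theorem 11]{FM1}. The base point $z_0$, which is required there to be regular, may be arbitrary.

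\begin{teo}[Fern\'andez--Mira]\label{th:main}
Let $\Sigma$ be an open simply connected Riemann surface, and let $G:\Sigma\to\HH^2$ be a harmonic map with Weierstrass data $\{-Q,2\tau\}$ whose singular set has empty interior. Fix $z_0\in\Sigma$ and $\vt_0\in\C$. Up to vertical translations, exactly one mean curvature one half surface $\psi=(N,h):\Sigma\to\HH^2\times\R$ has the following properties:
\begin{enumerate}
\item[\rm(i)] its hyperbolic Gauss map is $G$;
\item[\rm(ii)] its metric $\lambda|dz|^2$ and its angle function $u$ satisfy $\lambda u^2/2=\tau$;
\item[\rm(iii)] $h_z(z_0)=\vt_0$.
\end{enumerate}
At the regular points of $G$, and hence everywhere by continuous extension,
\begin{equation}\label{rep}
\psi=\left(\frac{4\re\big(G_z(2\bar Qh_z+\tau h_{\zb})\big)}{\tau^2-4|Q|^2}
+G\sqrt{\frac{\tau+2|h_z|^2}{\tau}},\ h\right).
\end{equation}
Up to an additive constant, $h$ is the only real solution with $h_z(z_0)=\vt_0$ of
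\begin{equation}\label{height}
h_{zz}=(\log\tau)_z\,h_z+Q\sqrt{\frac{\tau+2|h_z|^2}{\tau}},\qquad
h_{z\zb}=\frac12\sqrt{\tau(\tau+2|h_z|^2)} .
\end{equation}
\end{teo}

\begin{proof}
By Lemma \ref{lem:data}, $\tau\equiv\ip\phi{\bar\phi}$ for one of the fields $\phi\in\{\phi_+,\phi_-\}$, and for only one, because $G$ has regular points. By Proposition \ref{pro:sys}, the surfaces that satisfy (i) and (ii) are exactly the solutions $\psi:\Sigma\to\HH^2\times\R$ of \eqref{sys} for this $\phi$.

\emph{Existence and uniqueness.} The system $N_z=AN$ is linear, $K=0$ by Lemma \ref{lem:flat}, and $\Sigma$ is simply connected. By the Frobenius theorem, each initial value $N(z_0)\in\HH^2$ determines a unique solution $N:\Sigma\to\LL^3$. As $A$ is skew-adjoint, $\ip NN$ is constant, so $N$ stays in $\HH^2$. Put $w=-\ip NG$. Since $\phi_{\zb}$ is real, so is
\begin{equation}\label{closed}
\ip N\phi_{\zb}=w\tau+\ip{N}{\phi_{\zb}} .
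\end{equation}
Hence $h_z=\ip N\phi$ has a real solution $h$, unique up to a constant. Condition (iii) says that $\ip N\phi(z_0)=\vt_0$, and by \eqref{N} this holds for exactly one initial value $N(z_0)\in\HH^2$.

\emph{Formula \eqref{rep}.} From \eqref{Gz} and its conjugate,
$$\tau G_z+2QG_{\zb}=\frac{\tau^2-4|Q|^2}{2\tau}\,\phi .$$
By Lemma \ref{lem:data}, $\tau^2-4|Q|^2=\pm\tau(\tau_+-\tau_-)$ is non-zero at regular points. Solving for $\phi$ and substituting in \eqref{N}, with $\vt=h_z$, we obtain \eqref{rep}.

\emph{System \eqref{height}.} The vector $\phi_{\zb}$ is real and orthogonal to $\phi$, hence also to $\bar\phi$. So differentiating $\ip\phi\phi=0$, $\ip\phi{\bar\phi}=\tau$ and $\ip\phi G=0$, and using \eqref{exp} and \eqref{Gz}, we find
$$\phi_z=(\log\tau)_z\,\phi-QG,\qquad \phi_{\zb}=\frac\tau2\,G .$$
Together with $\ip{N_z}{\phi}=0$ and \eqref{closed}, this gives $h_{zz}=(\log\tau)_zh_z+Qw$ and $h_{z\zb}=w\tau/2$. By the value of $w$ in \eqref{N}, these are the equations \eqref{height}. Along any path from $z_0$ they reduce to an ordinary differential equation for $h_z$ with smooth right-hand side, so $h_z(z_0)$ determines $h_z$.
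\end{proof}

\noindent{\it Remark 1:} As $\phi_{\zb}$ is real, $\phi=f_z$ for a map $f:\Sigma\to\LL^3$. It has metric $2\tau|dz|^2$, unit normal $G$ and $f_{z\zb}=\tau G/2$, so it is the spacelike CMC surface of \cite{AkNi}. By \eqref{split}, $df=u\,(dN-G\,dh)$. Thus $df$ is obtained by projecting $d\psi$ to $\LL^3$ along the null normal and multiplying by the angle function.

\section{Applications}

\subsection*{All the surfaces with a given Gauss map}

Because \eqref{sys} is linear, the whole family can be written down from one fundamental matrix. No hypothesis on the singular set is needed for this.

\begin{cor}\label{cor:family}
Let $G:\Sigma\to\HH^2$ be harmonic. For each field $\phi\in\{\phi_+,\phi_-\}$ without zeros there are unique maps $\Phi:\Sigma\to{\rm SO}(2,1)$ and $F:\Sigma\to\LL^3$ with
$$\Phi_z=(\phi\wedge G)\,\Phi,\qquad F_z=\Phi^{-1}\phi,\qquad \Phi(z_0)={\rm Id},\qquad F(z_0)=0 .$$
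The mean curvature one half surfaces with hyperbolic Gauss map $G$ are exactly the maps
$$\psi=\big(\Phi a,\ \ip Fa+c\big),\qquad (a,c)=\psi(z_0)\in\HH^2\times\R,$$
obtained from these fields.
\end{cor}

\begin{proof}
The map $\Phi$ exists by Lemma \ref{lem:flat}. By \eqref{closed}, $\ip{a}{\Phi^{-1}\phi}_{\zb}=\ip{\Phi a}{\phi}_{\zb}$ is real for all $a\in\HH^2$. Since $\HH^2$ spans $\LL^3$, the vector $(\Phi^{-1}\phi)_{\zb}$ is real, and $F$ exists. The displayed maps are all the solutions of \eqref{sys} in $\HH^2\times\R$, so Proposition \ref{pro:sys} applies.
\end{proof}

\subsection*{Everywhere singular Gauss maps}

Suppose that $G$ is harmonic with Weierstrass data $\{-Q,2\tau\}$ and is singular on a non-empty open set. By Lemma \ref{lem:data} and analyticity, $\tau\equiv\tau_+\equiv\tau_-$. The existence and uniqueness argument in Theorem \ref{th:main} then applies to each of $\phi_+$ and $\phi_-$. These fields are different, and $\psi$ determines $\phi$ through \eqref{split}. Hence \emph{exactly two surfaces satisfy {\rm(i)--(iii)}, up to vertical translations.} So the hypothesis on the singular set is not needed for existence, but cannot be dropped for uniqueness.

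For example, take $z=s+it$, $G=(\cosh t,\sinh t,0)$ and $e_2=(0,0,1)$. Then $\phi_\pm=\frac12(\pm e_2-iG_t)$, and the solutions of \eqref{sys} are
$$N=r\cosh(s+s_0)\,G+y\,G_t\pm r\sinh(s+s_0)\,e_2,\qquad h=r\cosh(s+s_0)+yt+c,$$
where $s_0,y,c\in\R$ and $r=\sqrt{1+y^2}$. These are the screw motion surfaces of Sa Earp \cite{SaE}, which are treated separately in \cite[Section 4]{FM1}.

\end{document}
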